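\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Explicit traveling waves of higher order equations]
{Explicit traveling waves of higher order equations are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasull and Giacomini observed that the explicit traveling waves known to them are algebraic: the profile $U$ and its derivative satisfy a polynomial relation. We prove that this holds for every traveling wave equation of order $r\ge3$ formed by a linear operator with constant coefficients and a polynomial nonlinearity. Here an explicit function is any finite combination of abelian functions, solutions of linear differential equations, and solutions of algebraic differential equations of order at most two. Moreover, one computable relation $p(U,U')=0$, of degree at most $18r^3$ in $U'$, is satisfied by all non-constant explicit solutions and by all non-constant solutions meromorphic in the plane. It follows that the Kuramoto--Sivashinsky equation has no explicit traveling waves besides the known ones, and that the Swift--Hohenberg and extended Fisher--Kolmogorov equations have none with non-zero speed.
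\end{abstract}

\maketitle

\section{Introduction and Main Results}

Closed formulas for the fronts, pulses and wave trains $u(x,t)=U(x-ct)$ of a non-integrable equation are usually found by trial. One substitutes a polynomial in $\tanh$, or in an elliptic function, and adjusts the parameters. Typically this works for a few special values of the parameters, and gives no information about the others.

Gasull and Giacomini \cite{GG} proposed a way to obtain complete answers. They noticed that all the explicit waves they knew lie on invariant algebraic curves of the traveling wave system. They then proved that the only such waves of the Fisher--Kolmogorov equation are those of Ablowitz and Zeppetella \cite{AZ}. Their framework covers equations of any order, and it raises two questions. Must an explicit wave lie on an algebraic curve? Can the degree of this curve be bounded? The second question is Poincar\'e's problem for the traveling wave system, and few tools exist for it in dimension greater than two.

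We answer both questions for the following equations. Fix integers $r\ge3$ and $n\ge2$, put
\[
\alpha=\frac r{n-1},
\]
and give the variable $y_j$ the \emph{weight} $\alpha+j$. We consider
\begin{equation}\label{ode}
U^{(r)}=F\big(U,U',\dots,U^{(r-1)}\big),\qquad F=\kappa\,y_0^n+F_1(y_0,\dots,y_{r-1}),
\end{equation}
where $\kappa\ne0$ and $F_1$ is any complex polynomial whose monomials have weight less than $n\alpha=\alpha+r$. In particular, every equation
\begin{equation}\label{semi}
U^{(r)}+c_{r-1}U^{(r-1)}+\dots+c_1U'=f(U),\qquad f\in\C[U],\quad\deg f=n,
\end{equation}
has this form. Thus \eqref{ode} governs the traveling waves of the Swift--Hohenberg and extended Fisher--Kolmogorov equations and, after one integration, those of the Kuramoto--Sivashinsky, Kawahara and Nikolaevskiy equations. Solutions are analytic, and we regard them as functions of $s=x-ct$ on a complex domain. No boundary conditions are imposed.

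\medskip
\noindent{\bf Definition.} As in \cite{GG}, a non-constant solution $U$ is \emph{algebraic} if $q(U,U')=0$ for some non-zero polynomial $q$ with constant coefficients. A function $U$ is \emph{explicit} if, on some subdomain, there is a chain of differential fields of meromorphic functions
\[
\C=K_0\subset K_1\subset\dots\subset K_m,\qquad U\in K_m,
\]
in which each step is of one of two types:
\begin{enumerate}[(I)]
\item $K_{j+1}$ has transcendence degree at most $2$ over $K_j$;
\item $K_{j+1}$ is generated over $K_j$ by the coordinates of a holomorphic map $z$ into a complex algebraic group, and the components of the logarithmic derivative $z'z^{-1}$ belong to $K_j$.
\end{enumerate}
\medskip

A step of type (I) can adjoin a solution of any algebraic differential equation of order at most two whose coefficients have already been constructed. This gives algebraic functions, exponentials, quadratures, elliptic functions and the Painlev\'e transcendents. Steps of type (II) adjoin the solutions of linear differential equations of any order, and abelian functions of arguments already constructed. So all Liouvillian functions are explicit, as are all the classical functions of Umemura \cite{Um} and compositions such as a Painlev\'e transcendent evaluated at a Bessel function. Inversion of functions is not among the operations.

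Let $\W$ be the class formed by the rational functions, the rational functions of one exponential $e^{\lambda s}$, and the elliptic functions. The following theorem is proved in Section~\ref{s:main}.

\begin{theorem}\label{t:main}
For each equation \eqref{ode} there is a non-zero polynomial $p\in\C[y_0,y_1]$, with
\[
\deg_{y_1}p\le18r^3\qquad\text{and}\qquad\deg p\le18r^2(r+n-1),
\]
such that the following properties of a non-constant solution $U$ are equivalent:
\begin{enumerate}[\rm(a)]
\item $U$ is explicit;
\item $U$ is algebraic;
\item $p(U,U')=0$.
\end{enumerate}
Every non-constant solution meromorphic in $\C$ has these properties and belongs to $\W$. If $n-1$ divides $r$, then every explicit solution belongs to $\W$.
\end{theorem}

The construction of $p$ is effective, so all the explicit solutions of a given equation can be found by a finite computation (Corollary~\ref{c:alg}). The divisibility condition holds for all quadratic nonlinearities, and for all cubic ones when $r$ is even.

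The closest earlier results concern meromorphic or algebraic solutions, and most of them rely on the \emph{finiteness property}, namely that only finitely many formal series describe the movable singularities. Eremenko \cite{Er} proved that an equation with this property and a single term of top degree has all its meromorphic solutions in $\W$. This contains the assertion $U\in\W$ for meromorphic solutions of \eqref{ode} when $r$ is odd. Demina \cite{De20} uses the analogous property of Puiseux series to bound and classify invariant algebraic curves; where it applies, it gives better bounds than ours.

When $r$ is even, the series can contain a free coefficient. The usual remedy is to fix it by means of a first integral \cite{ELN,CNW,CMNW}, but in general there is none when odd derivatives are present. See \cite{De22} for other work on equations without the finiteness property. Theorem~\ref{t:main} needs neither finiteness nor a first integral. For \eqref{ode}, it also supplies the degree bound that the subequation method of Musette and Conte lacks in general \cite[Section 5, Remark 2]{MC}.

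The implication (a)$\Rightarrow$(b) assumes nothing about the singularities of $U$. It is an irreducibility theorem, of the kind proved by Nishioka \cite{Ni} and Umemura \cite{Um} for the first Painlev\'e equation and by Freitag, Jaoui, Marker and Nagloo \cite{FJMN} for certain Li\'enard equations. We know of no earlier proof of it for \eqref{semi}, even when $r=3$ and $n=2$.

That case is the Kuramoto--Sivashinsky equation
\[
u_t+\nu u_{xxxx}+\beta u_{xxx}+\mu u_{xx}+uu_x=0,\qquad\nu\ne0,
\]
whose traveling waves $u=c+U(x-ct)$ satisfy, for some constant $E$,
\begin{equation}\label{ks}
\nu U'''+\beta U''+\mu U'+\tfrac12U^2+E=0.
\end{equation}
Eremenko \cite{Er} determined its meromorphic solutions and pointed out that other explicit solutions, with more complicated singularities, were not excluded. We show that there are none.

\begin{theorem}\label{t:ks}
The only non-constant explicit solutions of \eqref{ks} are the cubic polynomials in $\tanh k(s-s_0)$ found by Kuramoto and Tsuzuki \cite{KT} and by Kudryashov \cite{Ku88}, Kudryashov's elliptic solutions for $\beta^2=16\mu\nu$ \cite{Ku90}, and $120\nu(s-s_0)^{-3}$ for $\beta=\mu=E=0$.

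If $U_1,\dots,U_m$ are distinct non-constant solutions on a common domain, none of them in this list, then the $3m$ functions $U_i,U_i',U_i''$ are algebraically independent over $\C$.
\end{theorem}

Our last result is a fourth order counterpart of the theorem of \cite{GG} on the Fisher--Kolmogorov equation. It covers the extended Fisher--Kolmogorov equation ($\gamma,\beta>0$) and the Swift--Hohenberg equation ($\gamma>0>\beta$).

\begin{theorem}\label{t:sh}
Let $f$ be a cubic polynomial and let $\gamma\beta\ne0$. Then
\[
u_t=-\gamma u_{xxxx}+\beta u_{xx}+f(u)
\]
has no non-constant explicit traveling wave $U(x-ct)$ with $c\ne0$.
\end{theorem}

Theorem~\ref{t:main} comes from playing two facts against each other. A dimension count shows that the algebraic and the meromorphic solutions all satisfy one equation of order at most two (Section~\ref{s:curves}). A residue formula shows that \eqref{ode} has no invariant algebraic surface, even with variable coefficients (Section~\ref{s:surf}). Hence that equation can be satisfied only along finitely many curves.

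\section{Proof of Theorem~\ref{t:main}}\label{s:main}

After multiplying $U$ by a complex constant we may assume that $\kappa=1$. We write $|G|$ for the largest weight of a monomial of a polynomial $G$. If $y_{i_1}\cdots y_{i_d}$ is a monomial of $F_1$ and $\ell=i_1+\dots+i_d$, then
\begin{equation}\label{low}
d\alpha+\ell<\alpha+r=n\alpha,\qquad\text{and hence}\qquad d<n,\quad\ell<r.
\end{equation}
Equation \eqref{ode} is equivalent to the system
\begin{equation}\label{sys}
y_0'=y_1,\quad\dots,\quad y_{r-2}'=y_{r-1},\quad y_{r-1}'=F(y_0,\dots,y_{r-1}),
\end{equation}
whose vector field we denote by $X$.

All differential fields below contain $\C$ in their field of constants, which may be larger than $\C$. For a solution $u$ of \eqref{ode} in an extension of a differential field $K$, let $e(u/K)$ be the transcendence degree of $K(u,u',\dots,u^{(r-1)})$ over $K$. It is zero exactly when $u$ is algebraic over $K$. We use the next two results, whose proofs are postponed to Sections~\ref{s:surf} and~\ref{s:curves} respectively.

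\begin{theorem}\label{t:surf}
For every differential field $K$ and every solution $u$ of \eqref{ode}, $e(u/K)\ne2$.
\end{theorem}

\begin{proposition}\label{p:Q}
There is a non-zero $Q\in\C[y_0,y_1,y_2]$, with $|Q|\le3r(\alpha+1)$, for which the following hold.
\begin{enumerate}[\rm(i)]
\item If $e(u/K)=1$ for some $K$, then $Q(u,u',u'')=0$.
\item If $U$ is a non-constant solution meromorphic in $\C$, then $Q(U,U',U'')=0$.
\end{enumerate}
Furthermore, if $\alpha$ is an integer, every algebraic solution belongs to $\W$.
\end{proposition}

Theorem~\ref{t:surf} allows us to eliminate $u''$ from the relation $Q=0$.

\begin{lemma}\label{l:elim}
There is a non-zero $p\in\C[y_0,y_1]$, with $|p|\le18r^3(\alpha+1)$, such that every solution of \eqref{ode} with $Q(u,u',u'')=0$ satisfies $p(u,u')=0$.
\end{lemma}

\begin{proof}
Let $G$ be an irreducible factor of $Q$. If it does not involve $y_2$, put $p_G=G$. Otherwise write $\partial_j=\partial/\partial y_j$, and let $S=\partial_2G$ and $g=|G|-\alpha-2\ge|S|$. The derivation
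\[
D_G=S\,(y_1\partial_0+y_2\partial_1)-(y_1\partial_0G+y_2\partial_1G)\,\partial_2
\]
annihilates $G$ and raises weights by at most $g+1$. Define $Y_j=y_j$ for $j\le2$ and $Y_{j+1}=S^{-1}D_GY_j$ for $j\ge2$. By induction, for $j\ge2$ we have $Y_j=P_j/S^{2j-4}$, where $P_j$ is a polynomial of weight at most $\alpha+j+(2j-4)g$. Since $\ell<r$ in \eqref{low},
\[
R=S^{2r-3}\big(Y_r-F(Y_0,\dots,Y_{r-1})\big)
\]
is a polynomial divisible by $S$, and $|R|\le\alpha+r+(2r-3)g\le2r|Q|$.

A solution with $G(u,u',u'')=0$ also satisfies $R(u,u',u'')=0$. This is clear if $S(u,u',u'')=0$, and otherwise it follows from $u^{(j)}=Y_j(u,u',u'')$.

The polynomial $G$ does not divide $R$. If it did, then in the field $\Frac(\C[y_0,y_1,y_2]/(G))$, with the derivation $S^{-1}D_G$, the element $y_0$ would be a solution with $e(y_0/\C)=2$, contrary to Theorem~\ref{t:surf}. So the resultant $p_G$ of $G$ and $R$ with respect to $y_2$ is not zero. It lies in the ideal $(G,R)$. If $d$ and $d'$ are the degrees of $G$ and $R$ in $y_2$, the Sylvester determinant gives
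\[
|p_G|\le d'|G|+d|R|-dd'(\alpha+2)\le\frac{|G|\,|R|}{\alpha+2}\le\frac{2r|Q|}{\alpha+2}\,|G|.
\]
Let $p$ be the product of all the $p_G$. From $|Q|\le3r(\alpha+1)$ we get $|p_G|\le6r^2|G|$ for every factor $G$. Hence $|p|\le6r^2|Q|\le18r^3(\alpha+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $p$ from Lemma~\ref{l:elim}. The degree bounds follow from the bound on $|p|$, because $(\alpha+1)/\alpha=(r+n-1)/r$. Obviously (c) implies (b). If (b) holds, then $\C(U,U')$ is a differential field of transcendence degree one, and (a) holds.

Assume (a). By Proposition~\ref{p:Q} and Lemma~\ref{l:elim}, to prove (c) it suffices to find a differential field over which $e=1$. Let $j$ be the last index for which $U$ is transcendental over $K_j$. Then $U$ and its derivatives are algebraic over $K_{j+1}$. If this step has type (I), then $e(U/K_j)\in\{1,2\}$, and Theorem~\ref{t:surf} gives $e(U/K_j)=1$.

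Suppose that the step has type (II). Let $N$ be an algebraic closure of $K_{j+1}(U)$, let $K$ be the algebraic closure of $K_j$ in $N$, and let $\widetilde N$ be a second copy of the differential field $N$ over $K$. Since $K$ is algebraically closed, $\widetilde N\otimes_KN$ is a domain. We work in its field of fractions, where $U\in N$ is transcendental over $\widetilde N$. The point $z$ and its copy $\tilde z$ have the same logarithmic derivative, so the coordinates $k_1,\dots,k_l$ of $\tilde z^{-1}z$ are constants. The differential fields
\[
\widetilde N\subset\widetilde N(k_1)\subset\dots\subset\widetilde N(k_1,\dots,k_l)
\]
form a chain whose steps have transcendence degree at most one. The last field contains $K_{j+1}$, so $U$ is algebraic over it. Therefore $e=1$ over one of these fields, and (c) follows.

A non-constant solution meromorphic in $\C$ satisfies (c) by Proposition~\ref{p:Q}(ii) and Lemma~\ref{l:elim}. It then lies in $\W$, by the classical theorem of Briot and Bouquet that all meromorphic solutions of a first order equation $q(U,U')=0$ do; see \cite{ELN}. The last assertion is part of Proposition~\ref{p:Q}.
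\end{proof}

\begin{corollary}\label{c:alg}
The non-constant explicit solutions of \eqref{ode} lie on finitely many invariant algebraic curves of \eqref{sys}. If the coefficients of \eqref{ode} are algebraic numbers, these curves can be found by an algorithm.
\end{corollary}

\begin{proof}
The polynomial $Q$ is obtained by solving a finite linear system (Lemma~\ref{l:count}), and $p$ by factoring $Q$ and taking resultants. A non-constant explicit solution annihilates an irreducible factor $q$ of $p$ that involves $y_1$. The field $\Frac(\C[y_0,y_1]/(q))$ has a unique $\C$-derivation with $y_0'=y_1$. The required curves correspond to the factors $q$ for which $y_0$ is a non-constant solution of \eqref{ode} in this field, and this can be tested directly.
\end{proof}

\section{Proof of Theorems~\ref{t:ks} and~\ref{t:sh} and other examples}\label{s:appl}

From now on $t$ denotes a local variable and not the time. In this section we also use Lemmas~\ref{l:formal} and~\ref{l:place}, which describe the movable singularities.

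\begin{proof}[Proof of Theorem~\ref{t:ks}]
Here $r=\alpha=3$ and $n=2$. By Theorem~\ref{t:main}, the explicit solutions are exactly those that extend meromorphically to $\C$. By \cite[Theorem 1 and the paragraph following it]{Er}, the non-constant ones are those listed.

For the second part we use the following known result; see \cite[Proposition 5.8]{CFN} and \cite[Section 2]{FJMN}. A strongly minimal set of order greater than one which is defined over the constants is geometrically trivial. That is, if some of its elements are algebraically dependent together with their derivatives, then so are two of them.

Consider the set of solutions of \eqref{ks} with $u'p(u,u')\ne0$, in a universal differential field. By the results of Section~\ref{s:main}, its elements have $e(u/K)\in\{0,3\}$ for every $K$. So this set is strongly minimal. It contains the $U_i$, and $e(U_i/\C)=3$. It remains to show that if $U_2$ is algebraic over $\C(U_1,U_1',U_1'')$, then $U_2=U_1$.

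In that situation $U_2=\varphi(U_1,U_1',U_1'')$, where $\varphi$ is an algebraic function on $\C^3$ that solves \eqref{ks} for the derivation $X$. Also $\varphi$, $X\varphi$ and $X^2\varphi$ are algebraically independent.

Let $Z\subset\C^3$ be an irreducible algebraic surface. It is not invariant, by Theorem~\ref{t:surf}. So near a general point of $Z$ there are coordinates $(t,x_1,x_2)$ with $X=\partial/\partial t$ and $Z=\{t=0\}$. Each branch of $\varphi$ is there a Puiseux series in $t$, with coefficients holomorphic in $(x_1,x_2)$, and it solves \eqref{ks}. If it were not a power series in $t$, its coefficients would be complex numbers, by Lemma~\ref{l:formal} with $r$ odd. Then $\varphi$, $X\varphi$ and $X^2\varphi$ would depend only on $t$, and their Jacobian would vanish, a contradiction.

Thus $\varphi$ has neither branching nor poles along any surface. The fundamental group of the complement of a surface in $\C^3$ is generated by loops around its components, so $\varphi$ is rational, and therefore a polynomial.

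If $|\varphi|>3$, the term $\varphi^2/2$ in \eqref{ks} has greater weight than all the others, which is impossible. Hence $\varphi=\lambda y_0+\lambda_0$ with $\lambda\ne0$. Substitution in \eqref{ks} gives $\lambda^2=\lambda$ and $\lambda\lambda_0=0$, so $\varphi=y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sh}]
A complex affine change of $U$ brings the traveling wave equation to the form
\begin{equation}\label{sh}
U''''+BU''+CU'+\varepsilon_1U+\varepsilon_0=120\,U^3,\qquad B=-\beta/\gamma,\quad C=-c/\gamma.
\end{equation}
A non-constant explicit solution is algebraic, and has a pole at some place of its function field. By Lemmas~\ref{l:place} and~\ref{l:formal}, and after changing the sign of $U$ if necessary, \eqref{sh} then has a formal solution $V=t^{-2}(1+a_1t+a_2t^2+\cdots)$. The coefficients of $t^{-5},t^{-4},t^{-3}$ and $t^{-1}$ in \eqref{sh} give
\[
a_1=0,\qquad a_2=\frac B{60},\qquad a_3=-\frac C{180},\qquad a_5=-2a_2a_3.
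\]
After multiplication by $V'$, every term of \eqref{sh} other than $C(V')^2$ is the derivative of a Laurent series. Therefore
\[
0=C\Res_{t=0}(V')^2=-12\,Ca_5=-\frac{BC^2}{450},
\]
which contradicts $\beta c\ne0$.
\end{proof}

\subsection{Examples on the hypotheses}

Theorem~\ref{t:main} is false for $r=2$. The Fisher--Kolmogorov equation with $c=5/\sqrt6$ has the solutions
\[
U(s)=e^{-2s/\sqrt6}\,\wp\big(e^{-s/\sqrt6}+k;0,g_3\big),
\]
see \cite{AZ}. For $g_3\ne0$ they are explicit and meromorphic but not in $\W$, and so they are not algebraic.

It is also false if $F_1$ is allowed to contain terms of weight $n\alpha$. The stationary fifth order Korteweg--de Vries equation
\[
U''''=10UU''+5(U')^2-10U^3+(k_1^2+k_2^2)(U''-3U^2)-k_1^2k_2^2U,
\]
with $k_1,k_2>0$, has the well-known two-soliton solution
\[
U=-2\frac{d^2}{ds^2}\log\Big(1+e^{k_1s}+e^{k_2s}+\Big(\frac{k_1-k_2}{k_1+k_2}\Big)^2e^{(k_1+k_2)s}\Big).
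\]
If $k_1/k_2$ is irrational, this pulse is meromorphic but neither rational nor periodic. Hence it is explicit and not algebraic.

The last assertion of Theorem~\ref{t:main} needs its divisibility hypothesis. The front $U=(1+e^{2s})^{-1/2}$ satisfies $U'=U^3-U$, and therefore
\[
U'''=(15U^4-12U^2+1)(U^3-U),
\]
but it does not belong to $\W$.

Finally, the number $2$ in Theorem~\ref{t:surf} cannot be replaced by $3$, even when $r=4$: equation \eqref{semi} with $c_1=c_3=0$ has a polynomial energy integral. We do not classify the invariant varieties of dimension between $3$ and $r-1$.

\section{Invariant algebraic curves for system \eqref{sys}}\label{s:curves}

Here we prove Proposition~\ref{p:Q}. Write $\alpha=a/b$ in lowest terms, $\N=\{0,1,2,\dots\}$, and $(x)_m=x(x+1)\cdots(x+m-1)$. Note that $n(\alpha)_r=(\alpha+1)_r$. The Fuchs indices of \eqref{ode} are the zeros of
\[
\chi(\rho)=(\alpha-\rho)_r-(\alpha+1)_r.
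\]

\begin{lemma}\label{l:chi}
\begin{enumerate}[\rm(i)]
\item Every zero $\rho$ of $\chi$ is non-zero and satisfies
\[
\operatorname{Re}\frac1\rho<\frac1{2\alpha+2}.
\]
\item If $r$ is odd, $\chi$ has no positive zero. If $r$ is even, its only positive zero is $2\alpha+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) says that $\chi$ has no zero in the disc $|\rho-\alpha-1|\le\alpha+1$. In this disc $|\alpha-\rho|\le\alpha+2$, and $|\alpha+i-\rho|\le\alpha+i$ for $i\ge1$. Since $r>2$,
\[
|(\alpha-\rho)_r|\le(\alpha+2)(\alpha+1)_{r-1}<(\alpha+1)_r.
\]

For (ii), clearly $\chi(\rho)<0$ when $0<\rho\le\alpha$. When $\alpha\le\rho\le\alpha+r-1$, the $k$-th nearest of the points $\alpha,\dots,\alpha+r-1$ is within distance $k$ of $\rho$. So $|(\alpha-\rho)_r|\le r!<(\alpha+1)_r$. For larger $\rho$ we have $(\alpha-\rho)_r=(-1)^r(\rho-\alpha-r+1)_r$. The last factor is positive and increasing, and it equals $(\alpha+1)_r$ at $\rho=2\alpha+r$.
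\end{proof}

Let $k$ be a field containing $\C$. A \emph{singular series} is a formal Puiseux series in $t$ over $k$ that solves \eqref{ode} for the $k$-linear derivation $d/dt$ and does not belong to $k[[t]]$.

\begin{lemma}\label{l:formal}
Every singular series has the form
\[
V=\sum_{j\in\frac1b\N}v_j\,t^{j-\alpha},\qquad v_0^{\,n-1}=(-1)^r(\alpha)_r.
\]
If $r$ is odd, the $v_j$ are complex numbers determined by $v_0$. If $r$ is even, $v_j$ is a polynomial in $h=v_{2\alpha+r}$ of degree at most $j/(2\alpha+r)$, whose coefficients are complex numbers determined by $v_0$.
\end{lemma}

\begin{proof}
Let $q$ be the least exponent of $V$ that is not in $\N$. Suppose that $q>0$, and write $V=V_0+V_1$ with $V_0$ a polynomial and $V_1$ of order $q$. Since $\ell<r$ in \eqref{low}, the difference $F(V,V',\dots)-F(V_0,V_0',\dots)$ has order greater than $q-r$. Also $F(V_0,V_0',\dots)-V_0^{(r)}$ is a polynomial. So nothing cancels the term $t^{q-r}$ of $V_1^{(r)}$, a contradiction.

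Thus $V$ has a pole, of some order $m>0$. By \eqref{low}, the pole order $dm+\ell$ of a monomial of $F_1$ is less than $nm$ if $m\ge\alpha$, and less than $m+r$ if $m\le\alpha$. Hence the leading terms of $V^{(r)}$ and $V^n$ must coincide. This gives $m=\alpha$ and the equation for $v_0$.

For a rational $j>0$, the coefficient of $t^{j-\alpha-r}$ in \eqref{ode} expresses $\chi(j)v_j$ as a complex linear combination of products $v_{j_1}\cdots v_{j_d}$, with all $j_i<j$ and $j-\sum j_i\in\frac1b\N$. The remaining assertions follow by induction on $j$, using Lemma~\ref{l:chi}(ii).
\end{proof}

The next lemma defines $Q$. Its proof is the usual count of unknowns against conditions for an auxiliary polynomial.

\begin{lemma}\label{l:count}
There is a non-zero $Q\in\C[y_0,y_1,y_2]$, with $|Q|\le3r(\alpha+1)$, such that $Q(V,V',V'')$ has positive order in $t$ for every singular series $V$.
\end{lemma}

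\begin{proof}
Put $m=a+b\ge2$ and $w=3rm$. We look for $Q$ of weight at most $w/b$. Its monomials correspond to the points of $\N^3$ in the simplex $ai_0+(a+b)i_1+(a+2b)i_2\le w$. Their number is at least the volume of this simplex,
\begin{equation}\label{unk}
\frac{w^3}{6am(a+2b)}.
\end{equation}

The substitutions $t^{1/b}\mapsto\zeta t^{1/b}$, with $\zeta^b=1$, preserve the required property and act freely on the $n-1$ possible values of $v_0$. So it suffices to treat $(n-1)/b=r/a$ of these values. For each of them, Lemma~\ref{l:formal} gives
\[
Q(V,V',V'')=\sum_{i\in\N}q_i(h)\,t^{(i-w)/b},
\]
where $q_i\in\C[h]$ depends linearly on $Q$. If $r$ is odd, $q_i$ is constant. If $r$ is even, then $r\ge4$ and $\deg q_i\le i/(2a+rb)\le i/(2a+4b)$. We require that $q_0,\dots,q_w$ vanish identically. The total number of linear conditions is at most
\begin{equation}\label{cond}
\frac ra\,(w+1)\Big(1+\frac w{4(a+2b)}\Big).
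\end{equation}
Since $a+2b<2m$, the number \eqref{unk} exceeds \eqref{cond} provided that
\[
w^3>6rm(w+1)(2m+w/4).
\]
This inequality is equivalent to $3rm(3r-8)>3r+8$, which holds for $r\ge3$ and $m\ge2$.
\end{proof}

We now show that singular series also describe the points at infinity of curves with variable coefficients.

\begin{lemma}\label{l:place}
Let $K$ be an algebraically closed differential field and let $e(u/K)=1$. Let $v$ be the valuation at a place of the function field $L=K(u,\dots,u^{(r-1)})$ over $K$, and let $\tau\in L$ be a local parameter there.
\begin{enumerate}[\rm(i)]
\item If $v(\tau')\ge1$, then $u$ and its derivatives are regular at the place.
\item If $v(\tau')=1-m$ with $m\ge1$, there is an embedding of $\C$-algebras $T\colon L\to K((t^{1/m}))$ such that $T(g')=\frac d{dt}T(g)$ and $T(g)$ has order $v(g)/m$, for all $g\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
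Embed $L$ in $K((\tau))$. The formula
\[
\Big(\sum g_j\tau^j\Big)'=\sum g_j'\tau^j+\tau'\sum jg_j\tau^{j-1}
\]
defines a continuous derivation of $K((\tau))$. It agrees with the given derivation on $K(\tau)$, and hence on the algebraic extension $L$.

In case (i), differentiation does not decrease $v$. If $u$ had a pole, then by \eqref{low} the term $u^n$ would have a pole of higher order than every other term of \eqref{ode}. So $u$ is regular, and so are its derivatives.

In case (ii), $(g\tau^j)'$ has valuation exactly $j-m$ for $g\in K^*$ and $j\ge1$. We can therefore solve $t'=1$ term by term, with $t\in K[[\tau]]$ and $v(t)=m$. Then $K((\tau))=K((t^{1/m}))$, and the derivation is the sum of $d/dt$ and the derivation of the coefficients. The Taylor map
\[
T\Big(\sum_jg_jt^j\Big)=\sum_j\sum_{i\ge0}\frac{g_j^{(i)}}{i!}\,t^{j+i}
\]
is a ring homomorphism by the Leibniz rule. It preserves leading terms, and termwise differentiation gives $T(g')=\frac d{dt}T(g)$.
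\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
Take $Q$ from Lemma~\ref{l:count}.

(i) We may replace $K$ by its algebraic closure. By Lemma~\ref{l:place}, at each place of $L$ either $u,u',u''$ are all regular, or $T(u)$ is a singular series. In the second case $Q(u,u',u'')$ vanishes at the place. The second case does occur, because $u\notin K$ has a pole. So $Q(u,u',u'')$ has a zero and no poles, and hence is zero.

(ii) A rational $U$ has $e(U/\C)=1$ and is covered by (i). For a transcendental $U$ we use a standard argument with small functions, in the notation of Nevanlinna theory \cite{La}; compare \cite{HW}. By \eqref{low}, the equation expresses $U^{n-1}\cdot U$ as a differential polynomial of degree at most $n-1$. Clunie's lemma \cite[Lemma 2.4.2]{La} then gives $m(\varrho,U)=S(\varrho,U)$.

By Lemma~\ref{l:count}, the function $g=Q(U,U',U'')$ is entire and vanishes at every pole of $U$. The lemma on the logarithmic derivative gives $T(\varrho,g)=m(\varrho,g)=S(\varrho,U)$. All poles of $U$ have order $\alpha$. So if $g\not\equiv0$, then
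\[
N(\varrho,U)\le\alpha N(\varrho,1/g)\le\alpha T(\varrho,g)+O(1)=S(\varrho,U).
\]
This would give $T(\varrho,U)=S(\varrho,U)$, which is impossible.

Finally, let $b=1$ and let $U$ be algebraic. Apply Lemma~\ref{l:place} with $K=\C$. In case (ii) we have $T(U)\in\C((t))$ by Lemma~\ref{l:formal}. So $T(L)\subset\C((t))$, which forces $m=1$. Hence $v(\tau')\ge0$ at every place, and the derivation is a non-zero holomorphic vector field on the compact Riemann surface of $L$. Either this surface is a torus and the field is constant, or it is a sphere and the field is $\partial_z$ or $\lambda z\partial_z$ in a suitable coordinate. In each case $U\in\W$.
\end{proof}

\section{Invariant algebraic surfaces for system \eqref{sys}}\label{s:surf}

It remains to prove Theorem~\ref{t:surf}. As in the irreducibility proofs for the first Painlev\'e equation \cite{Ni,Um}, we pass to the terms of highest weight, that is, to the vector field
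\[
X_0=y_1\partial_0+\dots+y_{r-1}\partial_{r-2}+y_0^n\partial_{r-1}.
\]
A two-dimensional invariant cone of $X_0$ is an invariant curve of a foliation on a weighted projective space. The use of index formulas to exclude such curves is well known; see \cite{LS}. Here we compute the degree of the curve by residues, and compare the result with the number of zeros of the polynomial
\[
\Delta=\alpha y_0y_2-(\alpha+1)y_1^2,\qquad|\Delta|=2\alpha+2.
\]

\begin{proposition}\label{p:cone}
Let $K\supset\C$ be an algebraically closed field. There is no weighted homogeneous prime ideal $\mathfrak p\subset K[y_0,\dots,y_{r-1}]$ of dimension $2$ with $X_0\mathfrak p\subset\mathfrak p$.
\end{proposition}

\begin{proof}
Suppose that $\mathfrak p$ exists. Let $A$ be the graded quotient ring, and let $D$ be the $K$-linear derivation induced by $X_0$. It raises weights by one. Put $y_r=y_0^n$, so that $Dy_j=y_{j+1}$ for $j<r$. No $y_j$ is zero in $A$, since otherwise all of them would be.

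\smallskip
\emph{Step 1: the curve and its degree.} Let $H$ be the group of quotients of non-zero homogeneous elements of $A$, and write $|h|$ for the weight of $h\in H$. These weights form the group $\frac1b\mathbb Z$; fix $z\in H$ of weight $1/b$. The elements of weight zero, together with $0$, form a field $L$, and $\Frac A=L(z)$ with $z$ transcendental over $L$. So $L$ is the function field of a smooth projective curve $\Gamma$ over $K$.

For $P\in\Gamma$, with valuation $v_P$, and for $h\in H$, set
\[
\ord_Ph=v_P\big(hz^{-b|h|}\big)-m_P|h|,
\]
where the rational number $m_P$ is chosen so that $\min_{j<r}\ord_Py_j=0$. We also set $\ord_P0=\infty$. The function $\ord_P$ extends $v_P$, is additive on products, and satisfies the ultrametric inequality on elements of equal weight. It is therefore non-negative on the homogeneous elements of $A$. Almost all $m_P$ are zero, and with $\delta=-\sum m_P$ we have
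\begin{equation}\label{prod}
\sum_P\ord_Ph=\delta\,|h|,\qquad h\in H.
\end{equation}
Taking $h=y_0$ shows that $\delta\ge0$. If $\delta$ were zero, every $\ord_P$ would vanish on all non-zero homogeneous elements of $A$, and hence on $L^*$. Thus $\delta>0$.

\smallskip
\emph{Step 2: a differential on $\Gamma$.} Put $\eta=y_1/(\alpha y_0)$ and $\partial=\eta^{-1}D$. Consider the elements of $L$
\[
x_j=\frac{y_j}{y_0\eta^j}\quad(0\le j\le r),\qquad\sigma=\frac{x_2}\alpha-\alpha-1=\frac\Delta{y_1^2}.
\]
We have $x_0=1$, $\partial y_0=\alpha y_0$ and $\partial\eta=(1+\sigma)\eta$. Therefore
\begin{equation}\label{xs}
\partial x_j=x_{j+1}-(\alpha+j+j\sigma)x_j\quad(j<r),\qquad\partial x_r=-r\sigma x_r.
\end{equation}
If $\sigma=0$, then \eqref{xs} gives $x_j=(\alpha)_j$ for all $j$. In that case all the $y_j$ lie in $K(y_0,\eta)$ and $y_0^{n-1}=(\alpha)_r\eta^r$, contradicting $\dim A=2$. So $\sigma\ne0$, and $\partial x_r\ne0$. Hence there is a unique rational differential $\omega$ on $\Gamma$ such that $d\phi=(\partial\phi)\,\omega$ for all $\phi\in L$. Define
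\[
\epsilon_P=\Res_P\omega-\frac{\ord_Py_0}\alpha.
\]
The residue theorem and \eqref{prod} give
\begin{equation}\label{sum}
\sum_P\epsilon_P=-\delta.
\end{equation}
For $h\in H$, the function $h^a/y_0^{b|h|}\in L$ has logarithmic differential $a(\partial h/h-|h|)\,\omega$. Taking its residue, we obtain
\begin{equation}\label{indep}
\Res_P\Big(\frac{\partial h}h\,\omega\Big)-\ord_Ph=|h|\,\epsilon_P.
\end{equation}

\smallskip
\emph{Step 3: computation of $\epsilon_P$.} Fix $P$, choose $i<r$ with $\ord_Py_i=0$, and put
\[
\xi=\frac{y_{i+1}}{(\alpha+i)y_i},\qquad W_j=y_{j+1}-(\alpha+j)\,\xi y_j\quad(0\le j<r).
\]
All these elements have non-negative order at $P$. By \eqref{indep} with $h=y_i$, we have $\epsilon_P=\Res_P(\xi\eta^{-1}\omega)$.

Suppose first that $\ord_PW_j=0$ for some $j$. With $\phi=y_j^{b(\alpha+i)}/y_i^{b(\alpha+j)}\in L$ we have $D\phi/\phi=b(\alpha+i)W_j/y_j$, and so
\[
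\frac\xi\eta\,\omega=\frac{\xi y_j}{b(\alpha+i)W_j}\,\frac{d\phi}\phi.
\]
If $\ord_Py_j=0$, both factors on the right are regular at $P$. If $\ord_Py_j>0$, the first factor vanishes at $P$ and the second has a simple pole. In both cases $\epsilon_P=0$.

Call $P$ \emph{singular} if $\ord_PW_j>0$ for all $j$. At such a point $\ord_P\xi=0$, since otherwise $y_1,\dots,y_r$, and hence also $y_0$, would all have positive order. It follows that $\ord_Py_j=0$ if and only if $\ord_Py_{j+1}=0$. So all the $y_j$ have order zero, and $\epsilon_P=\Res_P\omega$. The inequalities $\ord_PW_j>0$ now give $(\eta/\xi)(P)=1$ and $x_j(P)=(\alpha)_j$.

Let $\tau$ be a local parameter at the singular point $P$, and put $\zeta_j=x_j-(\alpha)_j$. Then $\zeta_0=0$ and $\zeta_2=\alpha\sigma$, and \eqref{xs} becomes
\[
\partial\zeta_j=\zeta_{j+1}-(\alpha+j)\zeta_j-j\sigma x_j\quad(j<r),\qquad\partial\zeta_r=-r\sigma x_r.
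\]
Let $k=\min_jv_P(\zeta_j)\ge1$, and let $e_j$ and $\bar\sigma$ be the coefficients of $\tau^k$ in $\zeta_j$ and $\sigma$. All the right-hand sides have order at least $k$, so $\partial\tau$ vanishes at $P$. Write $\partial\tau=(\lambda/k)\tau+O(\tau^2)$ with $\lambda\in K$. The coefficients of $\tau^k$ give
\begin{equation}\label{rec}
e_{j+1}=(\alpha+\lambda+j)e_j+j(\alpha)_j\bar\sigma\quad(j<r),\qquad\lambda e_r=-r(\alpha)_r\bar\sigma.
\end{equation}
Since $e_0=0$ and not all the $e_j$ vanish, $\bar\sigma\ne0$. Thus $k=v_P(\sigma)=\ord_P\Delta$. The first relation in \eqref{rec} gives, by induction on $j$,
\[
\lambda(\lambda-1)e_j=\big(\alpha(\alpha+\lambda)_j-(\alpha+j\lambda)(\alpha)_j\big)\bar\sigma,\qquad0\le j\le r.
\]
Taking $j=r$ and using the second relation, we get $\alpha(\alpha+\lambda)_r=(\alpha+r)(\alpha)_r$, that is, $\chi(-\lambda)=0$. So $\rho_P=-\lambda$ is a Fuchs index, and in particular a non-zero complex number. Since $\omega=d\tau/\partial\tau$, we conclude that
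\[
\epsilon_P=-\frac{\ord_P\Delta}{\rho_P},\qquad\ord_P\Delta\ge1.
\]

\smallskip
\emph{Step 4: conclusion.} By \eqref{sum} and Step 3,
\[
\delta=\sum_{P\text{ singular}}\frac{\ord_P\Delta}{\rho_P}.
\]
This is an identity between complex numbers, and the sum is not empty because $\delta>0$. Take real parts, and apply Lemma~\ref{l:chi}(i) and then \eqref{prod} with $h=\Delta$:
\[
\delta<\frac1{2\alpha+2}\sum_{P\text{ singular}}\ord_P\Delta\le\frac1{2\alpha+2}\sum_{P\in\Gamma}\ord_P\Delta=\delta.
\]
This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surf}]
Suppose that $e(u/K)=2$. We may assume that $K$ is algebraically closed. Let $I\subset K[y]=K[y_0,\dots,y_{r-1}]$ be the ideal of relations among $u,\dots,u^{(r-1)}$. It is stable under $\partial_K+X$, where $\partial_K$ differentiates the coefficients.

Let $J$ be the ideal generated by the highest weight parts $G^*$ of the polynomials $G\in I$. Then $K[y]/J$ is the graded ring associated with the weight filtration of $K[y]/I$, and so it has dimension $2$.

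The operator $\partial_K$ does not raise weights, and $X-X_0=F_1\partial_{r-1}$ raises them by less than one. Hence the part of weight $|G|+1$ of $(\partial_K+X)G$ is $X_0G^*$, and there is no part of higher weight. It follows that $X_0J\subset J$.

The minimal primes of $J$ are weighted homogeneous. They are also stable under $X_0$, because in characteristic zero a derivation that preserves an ideal preserves its minimal primes. One of them has dimension $2$, which contradicts Proposition~\ref{p:cone}.
\end{proof}

\end{document}
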